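\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Des}{\operatorname{Des}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{A Short Proof of the Tight Lower Bound for Symmetrically Avoided Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of patterns $\Pi \subseteq S_k$ is symmetrically avoided if, for every $n$, the permutations in $S_n$ that avoid $\Pi$ have a symmetric quasisymmetric generating function. Marmor settled a conjecture of Bloom and Sagan by showing that such a set cannot have size between $3$ and $k-2$. His proof goes through an extension of Bose's theorem on intersecting families, and a later proof by Le goes through a classification of small symmetric sets.

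We prove the full theorem by a short counting argument: a minimal counterexample splits into two parts, one of which is a smaller counterexample. The proof needs no linear algebra, no classification and no checking of small cases.
\end{abstract}

\maketitle

\section{Introduction}

Write $S_n$ for the set of permutations $\pi = \pi_1 \dots \pi_n$ of $[n] := \{1,\dots,n\}$, and call $\iota_n = 12\dots n$ and $\delta_n = n \dots 21$ \emph{monotone}. A permutation \emph{avoids} a pattern $\pi \in S_k$ if none of its subsequences is in the same relative order as $\pi$. For $\Pi \subseteq S_k$, let $S_n(\Pi)$ consist of the elements of $S_n$ that avoid each member of $\Pi$.

The work of Gessel~\cite{Gessel} and of Gessel and Reutenauer~\cite{GR} attaches a quasisymmetric generating function to every set of permutations (see Section~\ref{sec:prelim}). When this function is symmetric, the set itself is called \emph{symmetric}. Knuth classes and conjugacy classes are the classical examples. The arc permutations of Elizalde and Roichman~\cite{ER} are an example defined by pattern avoidance.

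\begin{definition}
A set $\Pi \subseteq S_k$ is \emph{symmetrically avoided} if $S_n(\Pi)$ is symmetric for every $n$.
\end{definition}

Sagan and Woo asked for a description of these sets, and Hamaker, Pawlowski and Sagan~\cite{HPS} gave one for $k=3$. For $k \ge 4$, Bloom and Sagan~\cite{BS} showed that a symmetrically avoided set with at most two elements contains only monotone permutations. They expected small sets to be ruled out in general:

\begin{conjecture}[{\cite[Conjecture 2.7]{BS}}]
Fix $p \ge 3$. If $k$ is large enough, then no $p$-element subset of $S_k$ is symmetrically avoided.
\end{conjecture}

Marmor proved the conjecture and found the exact threshold:

\begin{theorem}[{Marmor~\cite[Theorem 1.4]{Marmor}}]\label{thm:main}
If $p \ge 3$ and $k \ge p+2$, then no $p$-element subset of $S_k$ is symmetrically avoided.
\end{theorem}

The threshold cannot be lowered. By~\cite[Lemma 5.7]{HPS}, the $k-1$ permutations obtained by inserting $k$ into $12\dots(k-1)$, anywhere but at the end, form a symmetrically avoided set.

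We know of two earlier proofs of Theorem~\ref{thm:main}. Marmor derives it from an extension of Bose's theorem~\cite{Bose} to set families with two intersection sizes. That extension is proved by a rank argument. It requires the invertibility of a tridiagonal matrix, obtained from the rational root theorem and a Gershgorin-type estimate, and a separate analysis of the parameters for which the matrix may be singular. Le~\cite[Theorem 1.3]{Le} obtains the bound from a classification of all symmetric subsets of $S_n$ of size at most $n-1$, which includes exceptional sets for $n=4$ and $n=6$.

In this paper we give a direct proof. It works with a form of symmetry that involves only the first $r$ entries of each permutation.

\begin{definition}\label{def:rsym}
Let $\B \subseteq S_n$, and let $\alpha = (\alpha_1,\dots,\alpha_\ell)$ be a sequence of positive integers with sum $r \le n$. Cut $\pi_1 \dots \pi_r$ into consecutive blocks of lengths $\alpha_1,\dots,\alpha_\ell$, and let $\B(\alpha)$ be the set of $\pi \in \B$ for which every block is increasing. We call $\B$ \emph{$r$-symmetric} if, for each $\alpha$ with sum $r$, rearranging the entries of $\alpha$ does not change $|\B(\alpha)|$.
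\end{definition}

\begin{theorem}\label{thm:key}
Let $4 \le r \le n$, and let $\B \subseteq S_n$ be $r$-symmetric. If some $\pi \in \B$ satisfies exactly one of the inequalities $\pi_1 < \pi_2$ and $\pi_3 < \pi_4$, then $|\B| \ge r-1$.
\end{theorem}

The hypothesis on $\pi$ is what keeps the proof short. It concerns a single permutation, so it passes to one of the two parts whenever $\B$ is split. It also excludes the exceptional sets in degree $4$, so that the induction needs no base case.

Several ingredients come from earlier work, although all are proved here. The idea of considering only $S_k(\Pi) = S_k \setminus \Pi$ is due to Bloom and Sagan~\cite{BS}. Observation~\ref{obs:coeff} is implicit in~\cite{GR}, and Lemma~\ref{lem:sets} is a variant of~\cite[Lemmas 4.3 and 4.4]{Marmor}. The closest framework is Le's: $\B$ is $r$-symmetric exactly when the sets $A_1,\dots,A_{r-1}$ defined below form a \emph{harmonic set system}, and Lemma~\ref{lem:split} is an instance of the inclusion--exclusion property of such systems in~\cite[Section 3]{Le}. We claim no novelty for this splitting step. It may also occur in the classification proof in~\cite[Section 5]{Le}, which we have not compared with ours. Our contribution is the formulation of Theorem~\ref{thm:key} and its one-paragraph proof.

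Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:key} is proved in Section~\ref{sec:key}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:remarks}, on which neither proof depends, discusses the case of equality and the scope of the method.

\section{Preliminaries}\label{sec:prelim}

A \emph{composition} of $r$ is a sequence of positive integers with sum $r$. Inside a composition, $1^j$ stands for $j$ entries equal to $1$. The \emph{descent set} of $\pi \in S_n$ is $\Des(\pi) := \{i \in [n-1] : \pi_i > \pi_{i+1}\}$.

\begin{definition}
For $D \subseteq [n-1]$ and $\B \subseteq S_n$, put
\[
F_D := \sum_{\substack{i_1 \le \dots \le i_n \\ i_j < i_{j+1} \text{ for } j \in D}} x_{i_1} \cdots x_{i_n},
\qquad
\Q_n(\B) := \sum_{\pi \in \B} F_{\Des(\pi)}.
\]
The set $\B$ is \emph{symmetric} if $\Q_n(\B)$ is invariant under permutations of the variables.
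\end{definition}

\begin{observation}\label{obs:coeff}
Every symmetric set $\B \subseteq S_n$ is $n$-symmetric.
\end{observation}

\begin{proof}
Let $\alpha$ be a composition of $n$. The coefficient of $x_1^{\alpha_1} \cdots x_\ell^{\alpha_\ell}$ in $F_{\Des(\pi)}$ is $1$ if every descent of $\pi$ falls between two blocks, and is $0$ otherwise. Its coefficient in $\Q_n(\B)$ is therefore $|\B(\alpha)|$. Rearranging $\alpha$ amounts to permuting the variables.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

In the following two lemmas, $\B \subseteq S_n$ is an $r$-symmetric set with $4 \le r \le n$, and
\[
A_i := \{\pi \in \B : \pi_i < \pi_{i+1}\} \qquad (1 \le i \le r-1).
\]
In this notation, the hypothesis of Theorem~\ref{thm:key} reads $A_1 \ne A_3$.

\begin{lemma}\label{lem:sets}
The sets $A_1,\dots,A_{r-1}$ have the same size. If $A_1 \ne A_3$, they are pairwise distinct. If $A_1 = A_3$ and $r \ge 5$, they are all equal.
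\end{lemma}

\begin{proof}
We have
\begin{align*}
A_i &= \B(1^{i-1},2,1^{r-i-1}),\\
A_i \cap A_{i+1} &= \B(1^{i-1},3,1^{r-i-2}),\\
A_i \cap A_j &= \B(1^{i-1},2,1^{j-i-2},2,1^{r-j-1}) \qquad (j \ge i+2).
\end{align*}
The compositions in each line are rearrangements of one another. So the $A_i$ have a common size $a$, and for $i \ne j$ the number $|A_i \cap A_j|$ depends only on whether $i$ and $j$ are consecutive. Now $A_i = A_j$ if and only if $|A_i \cap A_j| = a$. Hence equality holds either for all consecutive pairs or for none, and likewise for non-consecutive pairs.

If $A_1 \ne A_3$, then no non-consecutive pair is equal. No consecutive pair is equal either, since that would give $A_1 = A_2 = A_3$. If $A_1 = A_3$ and $r \ge 5$, then $A_1 = A_4 = A_2$, so all consecutive pairs are equal.
\end{proof}

\begin{lemma}\label{lem:split}
Both $A_{r-1}$ and $\B \setminus A_{r-1}$ are $(r-2)$-symmetric.
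\end{lemma}

\begin{proof}
For a composition $\alpha$ of $r-2$,
\[
|A_{r-1}(\alpha)| = |\B(\alpha,2)|
\qquad\text{and}\qquad
|(\B \setminus A_{r-1})(\alpha)| = |\B(\alpha,1,1)| - |\B(\alpha,2)|.
\]
Rearranging $\alpha$ changes neither right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take a counterexample $\B$ with $r$ minimal, let $\pi \in \B$ be as in the statement, and put $m := |\B|$, so that $1 \le m < r-1$. By Lemma~\ref{lem:sets}, the sets $A_1,\dots,A_{r-1}$ are distinct subsets of $\B$ of a common size $a$. Therefore
\[
\binom{m}{a} \ge r-1 > m,
\]
which forces $2 \le a \le m-2$. In particular $m \ge 4$, and so $r-2 \ge 4$. Each of the sets $A_{r-1}$ and $\B \setminus A_{r-1}$ has at most $m-2 < r-3$ elements, and each is $(r-2)$-symmetric by Lemma~\ref{lem:split}. The one that contains $\pi$ is a counterexample with $r-2$ in place of $r$, contradicting minimality.
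\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Pi \subseteq S_k$ is symmetrically avoided, where $|\Pi| = p \ge 3$ and $k \ge p+2 \ge 5$. Then $S_k(\Pi) = S_k \setminus \Pi$ is symmetric, and hence $k$-symmetric by Observation~\ref{obs:coeff}. For a composition $\alpha$ of $k$, a permutation with increasing blocks is determined by the set of values in each block, so
\[
|\Pi(\alpha)| = \frac{k!}{\alpha_1! \cdots \alpha_\ell!} - |(S_k \setminus \Pi)(\alpha)|.
\]
Thus $\Pi$ is $k$-symmetric as well.

Apply Lemma~\ref{lem:sets} with $\B = \Pi$ and $r = k$. If $A_1 = A_3$, then all the $A_i$ coincide, so every element of $\Pi$ is monotone and $p \le 2$. If $A_1 \ne A_3$, then Theorem~\ref{thm:key} gives $p \ge k-1$. Both conclusions contradict our assumptions.
\end{proof}

\begin{remark}
The last paragraph applies to any symmetric set, so it also recovers~\cite[Lemma 4.5]{Marmor}: for $n \ge 5$, a symmetric subset of $S_n$ with a non-monotone element has size at least $n-1$. This fails for $n=4$, as the symmetric set $\{1324, 2143\}$ shows. That set has $A_1 = A_3$, which explains the choice of hypothesis in Theorem~\ref{thm:key}.
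\end{remark}

\section{Further remarks}\label{sec:remarks}

\subsection{The case of equality}
Marmor conjectured that symmetric subsets of $S_n$ of size $n-1$ without monotone elements are Schur-positive~\cite[Conjecture 5.2]{Marmor}, and Le's classification confirms this. For $n \ge 7$, the classification follows quickly from Section~\ref{sec:key}.

\begin{proposition}[{Le~\cite[Theorem 1.3]{Le}}]
Let $n \ge 7$, and let $\B \subseteq S_n$ be symmetric with $|\B| = n-1$. Then the descent sets of the elements of $\B$ are either the $n-1$ singletons in $[n-1]$ or their $n-1$ complements.
\end{proposition}

\begin{proof}
Take $r = n$ and $m = n-1$. Since $\B$ has a non-monotone element, Lemma~\ref{lem:sets} shows that $A_1,\dots,A_m$ are distinct sets of the same size. By Lemma~\ref{lem:split} and Theorem~\ref{thm:key}, one of $A_m$ and $\B \setminus A_m$ has at least $m-2$ elements. Taking either all the $A_i$ or all their complements in $\B$, we get distinct sets $E_1,\dots,E_m \subseteq \B$ of common size $1$ or $2$. For $i \ne j$, the number $|E_i \cap E_j|$ still depends only on whether $i$ and $j$ are consecutive.

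If the common size is $1$, then each element of $\B$ lies in exactly one $E_i$, and the claim follows. Otherwise the $E_i$ are the edges of a graph on $m \ge 6$ vertices, and each of the following cases is impossible.
\begin{itemize}
\item \emph{$E_1$ and $E_3$ are disjoint.} Every $E_i$ then has a vertex that lies in no earlier edge, so there are at least $m+1$ vertices.
\item \emph{$E_1$ meets both $E_2$ and $E_3$.} Any two edges then meet. As $m \ge 4$, they form a star, which has $m+1$ vertices.
\item \emph{$E_1$ meets $E_3$ but not $E_2$.} Each of $E_4,E_5,E_6$ then meets both $E_1$ and $E_2$, so it lies in the $4$-element set $E_1 \cup E_2$. Since $E_4$ and $E_6$ are both disjoint from $E_5$, they coincide. \qedhere
\end{itemize}
\end{proof}

\subsection{Intersecting families}
Marmor's extension of Bose's theorem~\cite[Theorem 1.7]{Marmor} assumes only that the sizes and pairwise intersections of the sets are regular. We neither use nor reprove it. The ascent sets of a symmetric set also have regular intersections of every higher order, and this is why symmetry survives the splitting in Lemma~\ref{lem:split}. That additional structure is what allows an induction to replace the rank argument.

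\begin{thebibliography}{9}

\bibitem{BS}
J.~S. Bloom and B.~E. Sagan, \emph{Revisiting pattern avoidance and quasisymmetric functions}, Ann. Comb. \textbf{24} (2020), 337--361.

\bibitem{Bose}
R.~C. Bose, \emph{A note on Fisher's inequality for balanced incomplete block designs}, Ann. Math. Statist. \textbf{20} (1949), 619--620.

\bibitem{ER}
S.~Elizalde and Y.~Roichman, \emph{Arc permutations}, J. Algebraic Combin. \textbf{39} (2014), 301--334.

\bibitem{Gessel}
I.~M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. \textbf{34} (1984), 289--301.

\bibitem{GR}
I.~M. Gessel and C.~Reutenauer, \emph{Counting permutations with given cycle structure and descent set}, J. Combin. Theory Ser. A \textbf{64} (1993), 189--215.

\bibitem{HPS}
Z.~Hamaker, B.~Pawlowski and B.~E. Sagan, \emph{Pattern avoidance and quasisymmetric functions}, Algebr. Comb. \textbf{3} (2020), 365--388.

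\bibitem{Le}
T.~Le, \emph{On symmetric pattern avoidance sets}, arXiv:2601.07195 (2026).

\bibitem{Marmor}
A.~Marmor, \emph{Tight lower bound for pattern avoidance and symmetric functions}, arXiv:2210.11858 (2022).

\end{thebibliography}

\end{document}
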